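\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\II}{\mathrm{II}}

\begin{document}
\title[Four-dimensional shrinkers with $Ric\ge0$]
{The structure of four-dimensional noncompact shrinkers with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $4$-dimensional complete noncompact shrinkers
$Ric+\Hess f=\tfrac12g$ with nonnegative Ricci curvature, assuming no bound on
the curvature. We prove that the curvature is bounded and that $R\le\frac32$.
Moreover, the shrinker is $\RR^4$, or a finite quotient of $\RR^2\times\Sp^2$
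or $\RR\times\Sp^3$, or it has a single end asymptotic to
$\RR\times\Sp^3/\Gamma$. The main step shows that $\RR^4$ and the quotients of
$\RR^2\times\Sp^2$ are the only such shrinkers with
$\liminf_{x\to\infty}R<\frac32$, even when $Ric\ge0$ is assumed only near
infinity. This removes the sectional and bi-Ricci curvature hypotheses from
theorems of G. Wu and J.-Y. Wu. We also weaken the hypotheses in their
characterizations of $\RR\times\Sp^3$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{shrinker} $(M,g,f)$ is a connected complete Riemannian manifold with a
smooth function $f$ such that
\begin{equation}\label{sol}
Ric+\Hess f=\tfrac12g.
\end{equation}
Shrinkers generate self-similar Ricci flows and model singularities of the
flow \cite{Ha}. They are classified up to dimension three. We write $R$ for
the scalar curvature, $K$ for the sectional curvature, and
$\lambda_1\le\dots\le\lambda_4$ for the Ricci eigenvalues in dimension four.
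The spheres $\Sp^2$ and $\Sp^3$ have radii $\sqrt2$ and $2$. Thus $R=1$ on
$\RR^2\times\Sp^2$ and $R=\frac32$ on $\RR\times\Sp^3$.

H.-D. Cao asked whether a shrinker with $Ric>0$ must be compact. More
generally, the universal cover of a noncompact shrinker with $Ric\ge0$ is
expected to split off a line; see \cite[Questions 1.1 and 1.2]{SX}. This is
known when $K\ge0$, by Munteanu-Wang \cite{MW17}, and when the second
intermediate Ricci curvature is nonnegative, by Li-Ni \cite{LN} and Wu-Wu
\cite{WW1}. Xu-Zhang \cite{XZ} recently settled the K\"ahler case, and Shi-Xu
\cite{SX} gave another proof. In real dimension four the conjecture says that
the only noncompact examples are $\RR^4$ and the finite quotients of
$\RR^2\times\Sp^2$ and $\RR\times\Sp^3$.

The work closest to ours is that of G. Wu and J.-Y. Wu \cite{WW}. For a
simply connected, noncompact, nonflat $4$-dimensional shrinker with $Ric\ge0$,
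they proved the following.
\begin{itemize}
\item It is $\RR^2\times\Sp^2$ if $R\le\frac32-\delta$ for some $\delta>0$
and, in addition, $K\le\frac12$ or the bi-Ricci curvature is nonnegative
\cite[Theorems 1.4, 1.5]{WW}.
\item It is $\RR\times\Sp^3$ if $K\le\frac14$, or if $R$ is bounded and
$\lambda_1+\lambda_2\ge\frac R3$ \cite[Theorems 1.1, 1.2]{WW}.
\item If $R\le3$ and it is asymptotic to $\RR\times\Sp^3$, then $\chi(M)\ge0$,
with equality only for $\RR\times\Sp^3$ \cite[Theorem 1.3]{WW}.
\end{itemize}
The results below contain all five theorems.

\subsection{Rigidity when the asymptotic limit is $\RR^2\times\Sp^2$}

In this case we prove the conjecture with no further curvature condition.

\begin{theorem}\label{thmA}
Let $(M,g,f)$ be a $4$-dimensional noncompact shrinker with $Ric\ge0$ outside
a compact set. If
\[
\liminf_{x\to\infty}R(x)<\tfrac32,
\]
then $(M,g)$ is isometric to $\RR^4$ or to a finite quotient of
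$\RR^2\times\Sp^2$.
\end{theorem}

The cylinder $\RR\times\Sp^3$ shows that $\frac32$ is optimal. The scalar
curvature is not assumed bounded: the hypothesis concerns one sequence of
points. Since $R\equiv1$ implies $Ric\ge0$ in dimension four \cite{FG},
Theorem \ref{thmA} also contains the rigidity theorem of Cheng-Zhou
\cite{ChZ}, which we do not use.

The proof takes place near one integral curve $\gamma(s)$ of $\nabla f$. We
estimate $\Lambda=\lambda_1+\lambda_2$ there in two ways. First, we carry
$2$-spheres backward along the flow of $\nabla f$. The Gauss-Bonnet theorem
and the monotonicity of $R$ force $\Lambda$ to decay like $e^{-s/2}$. Second,
we show that a local integral of $\Lambda$ cannot decay faster than $e^{-s/4}$
unless it vanishes. The obstacle to this lower bound is the sectional
curvature $K_{12}$ in the equation for $\Lambda$, which the extra hypotheses
of \cite{WW} serve to control. We write $K_{12}$ as a small divergence plus
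terms that can be absorbed after integration.

Bounding Ricci eigenvalues from below through their $f$-Laplacian is an idea
of Munteanu-Wang \cite{MW17}. The equation for $\lambda_1+\lambda_2$ was used
by Ou-Qu-Wu \cite{OQW} and in \cite{WW}. The smallness of the radial curvature
was exploited in \cite{MW15}. Applying Gauss-Bonnet to the area of a sphere
under the Ricci flow goes back to Hamilton \cite{Ha}.

\subsection{Structure and rigidity when the asymptotic limit is $\RR\times\Sp^3$}

Theorem \ref{thmA} leads to a description of all noncompact examples.

\begin{theorem}\label{thmB}
Let $(M,g,f)$ be a $4$-dimensional noncompact shrinker with $Ric\ge0$. Then
its curvature is bounded, $R\le\frac32$ on $M$, and one of the following
holds.
\begin{enumerate}
\item[(i)] $M$ is $\RR^4$, or a finite quotient of $\RR^2\times\Sp^2$ or
$\RR\times\Sp^3$.
\item[(ii)] $M$ has exactly one end, this end is asymptotic to a round cylinder
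$\RR\times\Sp^3/\Gamma$, and $R<\frac32$ almost everywhere.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $(M,g,f)$ be a $4$-dimensional shrinker with $Ric\ge0$.
\begin{enumerate}
\item[(a)] If $R>\frac32$ at one point, then $M$ is compact.
\item[(b)] If $M$ is noncompact and simply connected, then $\chi(M)\ge0$, with
equality exactly when $M=\RR\times\Sp^3$.
\end{enumerate}
\end{corollary}

Part (a) should be compared with a theorem of Ou-Wu \cite{OW}. They obtain
compactness in every dimension, without a sign on $Ric$, when
$R>\frac{n-1}2$ at \emph{every} point.

Since $R\le\frac32$, the next statement makes sense. It relaxes both pinching
conditions of \cite{WW} and requires them only near infinity.

\begin{theorem}\label{thmC}
Let $(M,g,f)$ be a $4$-dimensional noncompact nonflat shrinker with $Ric\ge0$.
Suppose that one of the inequalities
\[
\mathrm{(a)}\quad K\le\tfrac14+\tfrac14\sqrt{\tfrac32-R},\qquad\quad
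\mathrm{(b)}\quad \lambda_1+\lambda_2\ge\tfrac R3-\tfrac14\sqrt{\tfrac32-R}
\]
holds outside a compact set. Then $M$ is a finite quotient of
$\RR\times\Sp^3$.
\end{theorem}

We do not exclude alternative (ii) of Theorem \ref{thmB} in general, so the
full conjecture is not proved here. It is reduced to a special case of the
open question whether a shrinker with a round cylindrical end is a quotient of
the cylinder.

Section \ref{pre} collects the facts we quote. Section \ref{two} proves
Theorem \ref{thmA}, and Section \ref{three} proves the remaining results.

\section{Preliminaries}\label{pre}

Let $(M,g,f)$ be a $4$-dimensional shrinker and
$\Delta_f=\Delta-\nabla_{\nabla f}$. Our sign convention makes $Rm(u,v,u,v)$
the sectional curvature of an orthonormal pair. After adding a constant to
$f$, we have the standard identities
\begin{gather}
R+\Delta f=2,\qquad R+|\nabla f|^2=f,\qquad \nabla R=2Ric(\nabla f),\label{id1}\\
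\Delta_fR=R-2|Ric|^2,\qquad \Delta_fR_{ij}=R_{ij}-2R_{ikjl}R_{kl},\label{id2}\\
(\nabla_uRic)(v,w)-(\nabla_vRic)(u,w)=Rm(u,v,\nabla f,w).\label{id3}
\end{gather}
The function $f$ is proper \cite{CZ}. We have $R>0$ unless $M$ is flat $\RR^4$
\cite{Ch,PRS}. The group $\pi_1(M)$ is finite \cite{Wy}, and $g$ and $f$ are
real analytic \cite{Ko}. If $M$ is noncompact and $R\equiv\frac32$, then $M$ is
a finite quotient of $\RR\times\Sp^3$ \cite{FG}.

The field $\nabla f$ is complete \cite{Zh}; let $\phi_s$ be its flow. The
metrics $g_s=\phi_s^*g$ satisfy
\begin{equation}\label{flow}
\partial_sg_s=2\phi_s^*\Hess f=g_s-2Ric(g_s),\qquad \partial_sdv=(2-R)\,dv.
\end{equation}
Along an integral curve, $df/ds=f-R$ and $dR/ds=2Ric(\nabla f,\nabla f)$. In
particular, $R$ is nondecreasing along the flow wherever $Ric\ge0$.

We use the following theorem of Bertellotti-Buzano \cite[Theorem 1.8]{BB}. For
globally bounded $R$ it follows from earlier work of Naber \cite{Na} and
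Munteanu-Wang \cite{MW15}.

\begin{theorem}\label{lim}
Let $\gamma$ be an integral curve of $\nabla f$ in a $4$-dimensional shrinker.
Suppose that $\gamma$ goes to infinity and that $R$ is bounded along it. For
any $s_j\to\infty$, a subsequence of $(M,g,\gamma(s_j))$ converges in the
pointed smooth Cheeger-Gromov sense. The limit is $\RR^4$, or
$\RR^2\times\Sp^2$ or a $\mathbb Z_2$ quotient of it, or
$\RR\times\Sp^3/\Gamma$.
\end{theorem}

\begin{lemma}\label{curve}
Let $M$ be noncompact and nonflat, with $Ric\ge0$ outside a compact set.
Suppose that $\rho=\liminf_{x\to\infty}R<\infty$. Then $\rho\in\{1,\frac32\}$,
and there is an integral curve $\gamma(s)$ of $\nabla f$ going to infinity
with $R(\gamma(s))\to\rho$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{curve}]
Choose $b>\rho+2$ so that $Ric\ge0$ on $\{f\ge b\}$. Take $x_j\to\infty$ with
$R(x_j)\to\rho$ and $R(x_j)\le\rho+1$. On the backward integral curve from
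$x_j$, we have $R\le R(x_j)$ and $1\le df/ds\le f$ as long as $f\ge b$. So the
curve reaches a point $q_j\in\{f=b\}$ after a time that tends to infinity with
$j$. Let $q$ be a limit point of $q_j$, and put $\gamma(s)=\phi_s(q)$. Then
$R(\gamma(s))\le\rho$ for all $s\ge0$. Hence $f(\gamma(s))\to\infty$, and
$R(\gamma(s))$ increases to $\rho$. Since $\rho\ge R(q)>0$, Theorem \ref{lim}
gives $\rho\in\{1,\frac32\}$.
\end{proof}

We also need two classical estimates. Let $U_r=\{|y|\le r\}\times\Sp^2$, where
$y\in\RR^2$ and $1\le r\le128$. For functions $v$ obeying a fixed bound in
$C^{40}(U_r)$, the Gagliardo-Nirenberg inequalities give
\begin{equation}\label{GN}
\sup_{U_r}|v|\le C\Big(\int_{U_r}|v|\Big)^{9/10},\qquad
\sup_{U_r}|\nabla v|\le C\Big(\sup_{U_r}|v|\Big)^{9/10},
\end{equation}
with $C$ independent of $r$. Next, let $w\ge0$ satisfy
$\partial_\sigma w\ge\Delta_{g_\sigma}w$ on $\Omega\times[0,5]$, and let
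$\Omega'\Subset\Omega$ be connected. The weak Harnack inequality \cite{Tr}
says that
\begin{equation}\label{WH}
\int_1^2\!\!\int_{\Omega'}w\le C\inf_{\Omega'\times[3,4]}w.
\end{equation}
Here $C$ depends only on the domains and on ellipticity and $C^1$ bounds for
$g_\sigma$.

\section{Classification when the limit is $\RR^2\times\Sp^2$}\label{two}

In this section we prove Theorem \ref{thmA}. We may assume that $M$ is
nonflat. Lemma \ref{curve} then gives a curve $\gamma$ with
$R(\gamma(s))\to1$. By Theorem \ref{lim}, every limit along $\gamma$ is a
quotient of $\RR^2\times\Sp^2$ by a group of order at most two.

We work on the balls $B(\gamma(s),L)$, with $L$ fixed and $s$ large. The
symbol $o(1)$ denotes a quantity tending to zero uniformly on these balls as
$s\to\infty$. Constants $C$ do not depend on $s$. On these balls $Ric\ge0$ and
$C^{-1}e^s\le f\le Ce^s$. The curvature is bounded there, and
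\[
\lambda_1,\lambda_2=o(1),\qquad \lambda_3,\lambda_4=\tfrac12+o(1),\qquad
\nabla^kRm=o(1)\quad(k\ge1).
\]
The right side of the second identity in \eqref{id2} vanishes on the model,
so $\nabla_{\nabla f}Ric=o(1)$. Combining this with \eqref{sol}, \eqref{id1}
and \eqref{id3}, we obtain
\begin{equation}\label{small}
\mathcal L_{\nabla f}Ric=o(1),\qquad Ric(\nabla f)=o(1),\qquad
Rm(\nabla f,\cdot,\cdot,\cdot)=o(1).
\end{equation}

For every large $s$ we fix a \emph{chart at time $s$},
\[
\Phi=\Psi\circ\pi:\{|x|\le200\}\times\Sp^2\to M,\qquad
\Phi(0,\omega_0)=\gamma(s).
\]
Here $\pi$ is a Riemannian covering of degree at most two from
$\RR^2\times\Sp^2$ to a limit space. The map $\Psi$ is a Cheeger-Gromov
embedding of a large ball in that space. We choose the charts so that
$\Phi^*g=|dx|^2+g_{\Sp^2}+o(1)$ in every $C^k$.

Fix $T\ge12$. For $\sigma\in[0,T]$, the image of $\phi_\sigma\circ\Phi$ stays
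within bounded distance of $\gamma(s+\sigma)$, because $\Hess f\le\frac12g$.
By \eqref{flow} and \eqref{small}, in every $C^k$ we have
\begin{equation}\label{chart}
(\phi_\sigma\circ\Phi)^*g=e^\sigma|dx|^2+g_{\Sp^2}+o(1).
\end{equation}
``At time $\sigma$'' means that all quantities are pulled back by
$\phi_\sigma\circ\Phi$. We put $y=e^{\sigma/2}x$ and
$U_r=\{|y|\le r\}\times\Sp^2$. Both $C$ and $o(1)$ may depend on $T$.

For a $2$-plane $N$, let $\Lambda_N$ be the trace of $Ric$ on $N$. Then
$\Lambda_N\ge\Lambda:=\lambda_1+\lambda_2$. Adding up sectional curvatures
gives
\begin{equation}\label{planes}
2K(N^\perp)=R-2\Lambda_N+2K(N).
\end{equation}

\begin{lemma}\label{plane}
If $\Lambda_N=o(1)$, then for unit vectors $v,w\in N$,
\[
|(\nabla Ric)(v,w)|\le o(1)\sqrt{\Lambda_N},\qquad
|K(N)|\le o(1)\Lambda_N+Cf^{-1/2}.
\]
\end{lemma}
\begin{proof}[Proof of Lemma \ref{plane}]
The first bound is Glaeser's inequality. Transport $v$ in parallel along any
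unit speed geodesic, and put $h(t)=Ric(v,v)$. On $[-1,1]$ we have $h\ge0$ and
$|h'|,|h''|\le\delta$, where $0<\delta=o(1)$. Taylor's formula at
$t=-h'(0)/\delta$ gives $h'(0)^2\le2\delta h(0)$. Now polarize.

For the second bound, write $\nu=\nabla f/|\nabla f|=\nu'+\nu''$ with
$\nu'\in N$ and $\nu''\perp N$. On $N^\perp$ we have $Ric=(\frac12+o(1))g$.
By \eqref{small} and the Cauchy-Schwarz inequality for $Ric$,
\[
\tfrac14|\nu''|^2\le Ric(\nu,\nu'')-Ric(\nu',\nu'')
\le C\big(f^{-1/2}+\sqrt{\Lambda_N}\big)|\nu''|.
\]
Let $n\in N$ be a unit vector orthogonal to $\nu'$. By \eqref{small},
\[
|\nu'|^2K(N)=Rm(\nu'',n,\nu'',n)+O(f^{-1/2}).
\]
Since $Ric(n,n)=o(1)$, the vector $n$ is close to a flat direction of the
model. Hence $Rm(\cdot,n,\cdot,n)=o(1)$, and the bound follows.
\end{proof}

We next construct spheres on which $R$ is almost at most $1$. For large $s_1$,
let $\iota_{s_1}=\Phi(0,\cdot):\Sp^2\to M$, using the chart at time $s_1$. For
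$s\le s_1$ put $\iota_s=\phi_{s-s_1}\circ\iota_{s_1}$.

\begin{lemma}\label{spheres}
There is $s_*$ such that the following hold for $s_*\le s\le s_1$. All terms
$o(1)$ are uniform in $s_1$.
\begin{enumerate}
\item[(a)] The image of $\iota_s$ lies in $B(\gamma(s),20)$. On it
$R\le1+\varepsilon(s_1)$, where $\varepsilon(s_1)\to0$ as $s_1\to\infty$.
\item[(b)] The normal planes $N$ of $\iota_s$ satisfy $\Lambda_N=o(1)$, and
the area of $\iota_s$ is $8\pi+o(1)$.
\item[(c)] The chart at time $s$ contains a Lipschitz graph $x=\eta(\omega)$
with $\eta(\omega_0)=0$ and $\mathrm{Lip}\,\eta=o(1)$. On this graph $R\le1$
at every time $\sigma\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{spheres}]
Let $d(s)=d(\gamma(s),\iota_s(\omega))$, so that $d(s_1)<5$. For almost every
$s$ we have $d'=\frac d2-\int Ric$, the integral being taken along a
minimizing geodesic. Suppose $2\le d\le20$ and $s\ge s_*$. Then $Ric\le g$ on
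this geodesic. The second variation formula, with a test function that is
linear on the two end segments of length one, gives
$\int Ric\le6+\frac43<8$. So $d'>0$ whenever $16\le d\le20$, and $d$ stays
below $17$ as $s$ decreases. The bound on $R$ holds at $s_1$ and hence, by
monotonicity, at earlier times. This proves (a).

Let $v=d\iota_s(v_0)$ for a fixed $v_0\ne0$, and put
$p=\frac12-Ric(v,v)/|v|^2$. By \eqref{flow} and \eqref{small},
\[
p'=p(1-2p)+o(1).
\]
Since $p(s_1)$ is small, $p\le o(1)$ persists as $s$ decreases. Therefore
$\Lambda_N=o(1)$.

As $\Sp^2$ is simply connected, $\Psi^{-1}\circ\iota_s$ lifts to
$\RR^2\times\Sp^2$ through $(0,\omega_0)$. The tangent planes of the lift are
almost tangent to the $\Sp^2$ factor. Its projection to $\Sp^2$ is thus a
local diffeomorphism, and hence a diffeomorphism. So the lift is a graph
$x=\eta_{s_1}(\omega)$ with $\eta_{s_1}(\omega_0)=0$ and
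$|d\eta_{s_1}|=o(1)$. This gives the area in (b).

For (c), let $\eta$ be a uniform subsequential limit of $\eta_{s_1}$ as
$s_1\to\infty$, and apply (a) to $\iota_{s+\sigma}$.
\end{proof}

These spheres give the upper bound for $\Lambda$.

\begin{proposition}\label{upper}
For every large $s$, there are $t\in[s,s+1]$ and a point of $B(\gamma(t),20)$
at which $\Lambda\le Ce^{-s/2}$.
\end{proposition}
\begin{proof}[Proof of Proposition \ref{upper}]
We regard $\iota_s$ as a fixed immersed sphere $S$ in $(M,g_s)$. Let $A$ be its
area and $H$ its mean curvature vector. Let $\II^\circ$ be the trace-free part
of its second fundamental form $\II$. Put
\[
a=A-8\pi,\qquad I=\int_S|H|^2,\qquad
J=\int_S\big(\Lambda_N+|\II^\circ|^2\big).
\]
By \eqref{flow},
\begin{equation}\label{area}
A'=\int_S(1-R+\Lambda_N).
\end{equation}
Hence $A'\ge-\varepsilon(s_1)A$. For fixed $t<t'$ this gives
$A(t)\le e^{\varepsilon(s_1)(t'-t)}A(t')$. Let $s_1\to\infty$ and then
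$t'\to\infty$. By Lemma \ref{spheres}(b),
\begin{equation}\label{asign}
\limsup_{s_1\to\infty}a(t)\le0\qquad\text{for every }t\ge s_*.
\end{equation}

The Gauss equation, \eqref{planes} and the Gauss-Bonnet theorem yield
\[
8\pi=\int_S\big(R-2\Lambda_N+2K(N)+\tfrac12|H|^2-|\II^\circ|^2\big).
\]
Insert this in \eqref{area} and use Lemma \ref{plane}. For large $s$,
\begin{equation}\label{aode}
a'=a-J+\tfrac12I+2\int_SK(N)\le a-\tfrac34J+\tfrac12I+Ce^{-s/2}.
\end{equation}

We now compute the evolution of $H$. Fix a point and a time. Let $e_\alpha$
and $n_b$ be orthonormal tangent and normal frames there. Let $\theta$ be the
covector dual to $H$ at that time, and hold $\theta$ fixed. It annihilates
$TS$, so $|H|^2\ge\theta(H)^2/|\theta|^2$ at all times, with equality at the
chosen time. Consequently
\[
\partial_s|H|^2=2\,\partial_s\big(\theta(H)\big)+2\Hess f(H,H).
\]
(If $H=0$ at the chosen time, both sides vanish.) The variation of the
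Christoffel symbols and the contracted Bianchi identity give
\begin{align*}
\partial_s\big(\theta(H)\big)
&=-2\sum_{\alpha,\beta}\Hess f(e_\alpha,e_\beta)\langle\II_{\alpha\beta},H\rangle\\
&\quad+\sum_\alpha\big[(\nabla_HRic)(e_\alpha,e_\alpha)
-2(\nabla_{e_\alpha}Ric)(e_\alpha,H)\big]\\
&=-2\sum_{\alpha,\beta}\Hess f(e_\alpha,e_\beta)\langle\II_{\alpha\beta},H\rangle\\
&\quad+\sum_b\big[2(\nabla_{n_b}Ric)(n_b,H)-(\nabla_HRic)(n_b,n_b)\big].
\end{align*}
We have $\Hess f=o(1)$ on $TS$ and $\Hess f=(\frac12+o(1))g$ on $N$. By Lemma
\ref{plane},
\[
\partial_s|H|^2\ge(1-o(1))|H|^2-o(1)\big(\Lambda_N+|\II^\circ|^2\big).
\]
The area element changes at rate $o(1)$, so $I'\ge\frac34I-\frac14J$ for large
$s$. Together with \eqref{aode}, this shows that $F=I-a$ satisfies
\[
F'\ge\tfrac14F+\tfrac12J-\tfrac34a-Ce^{-s/2}.
\]
Integrating and using $-F(s)\le a(s)$, we get
\[
\frac12\int_s^{s_1}e^{\frac{s-t}4}J\,dt\le e^{\frac{s-s_1}4}F(s_1)+a(s)
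+\frac34\int_s^{s_1}e^{\frac{s-t}4}a\,dt+Ce^{-s/2}.
\]
The quantities $F(s_1)$ and $a(t)$ are bounded independently of $s_1$ and $t$.
By \eqref{asign} and Fatou's lemma,
\[
\limsup_{s_1\to\infty}\int_s^{s+1}J\,dt\le Ce^{-s/2}.
\]
Since $\Lambda\le\Lambda_N$ and $A\ge1$, the proposition follows.
\end{proof}

We turn to the lower bound. Let $e_i$ be orthonormal eigenvectors for
$\lambda_i$. From now on, indices $a,b$ range over $\{1,2\}$ and $\alpha$
ranges over $\{3,4\}$. Let $P$ be the orthogonal projection onto
$E=\mathrm{span}(e_1,e_2)$. Because of the gap between $\lambda_2$ and
$\lambda_3$, both $P$ and $\Lambda$ are smooth, with bounded derivatives of
all orders. Put
\[
D=(\lambda_3-\lambda_4)^2,\qquad G=\sum_{k,a,\alpha}(\nabla_kR_{a\alpha})^2.
\]
Then $|\nabla P|^2\le CG$.

\begin{lemma}\label{ineq}
There is a smooth vector field $W$ with $|W|\le Cf^{-1/2}\Lambda$ such that
\begin{equation}\label{key}
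\Delta_f\Lambda\le o(1)\Lambda-G-D+\dv W+o(1)\frac{|\nabla R|^2}f.
\end{equation}
Moreover,
\begin{equation}\label{crude}
\Delta_f\Lambda\le\Lambda+Cf^{-1/2}.
\end{equation}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{ineq}]
Write $K_{ij}$ for the sectional curvature of the plane spanned by $e_i$ and
$e_j$. Eigenvalue perturbation gives $\nabla_k\Lambda=\sum_a\nabla_kR_{aa}$
and
\[
\Delta_f\Lambda=\sum_a\Delta_fR_{aa}
-2\sum_{k,a,\alpha}\frac{(\nabla_kR_{a\alpha})^2}{\lambda_\alpha-\lambda_a}.
\]
By \eqref{id2},
\[
\sum_a\Delta_fR_{aa}=\Lambda-2K_{12}\Lambda
-2\sum_\alpha\lambda_\alpha(\lambda_\alpha-K_{34}).
\]
Eliminating $K_{34}$ with \eqref{planes}, we obtain
\begin{equation}\label{Lam}
\Delta_f\Lambda\le\Lambda(1-R+\Lambda)+2K_{12}(R-2\Lambda)-D-2G.
\end{equation}
Lemma \ref{plane} with $N=E$ now gives \eqref{crude}.

Write $\nabla f=X+Z$ with $X=P\nabla f$. By \eqref{id1},
$|Z|\le C|\nabla R|=o(1)$, so $|X|^2=(1+o(1))f$. We expand
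\[
K_{12}|X|^2=\sum_b\big[Rm(X,e_b,\nabla f,e_b)-Rm(Z,e_b,\nabla f,e_b)
+Rm(Z,e_b,Z,e_b)\big].
\]
The last term is $o(1)|Z|^2$. For any vector $Y$, \eqref{id3} gives
\[
\sum_bRm(Y,e_b,\nabla f,e_b)=\langle Y,\nabla\Lambda\rangle
-\sum_b(\nabla_{e_b}Ric)(Y,e_b).
\]
For $Y=Z$ this is at most $C|Z|(\sqrt\Lambda+\sqrt G)$ in absolute value, by
Lemma \ref{plane}. For $Y=X$, introduce $\mathcal B=P\circ Ric\circ P$. Since
$Ric\ge0$, we have $|\mathcal B|\le\Lambda$. Also
\[
\nabla\mathcal B=P(\nabla Ric)P+(\nabla P)\mathcal B+\mathcal B(\nabla P).
\]
Hence $\sum_b(\nabla_{e_b}Ric)(X,e_b)=(\dv\mathcal B)(X)+O(\Lambda|X|)$. With
$V=2(R-2\Lambda)X/|X|^2$, we conclude that
\begin{align*}
2K_{12}(R-2\Lambda)&\le\langle V,\nabla\Lambda\rangle-(\dv\mathcal B)(V)
+Cf^{-1/2}\Lambda\\
&\quad+\frac{C|Z|(\sqrt\Lambda+\sqrt G)+o(1)|Z|^2}f.
\end{align*}
The last fraction is at most $G+o(1)\Lambda+o(1)|Z|^2/f$.

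Finally, $\nabla X=(\nabla P)\nabla f+P\,\Hess f=O(\sqrt f)$, so
$|V|+|\nabla V|\le Cf^{-1/2}$. The field $W=\Lambda V-\mathcal B(V)$ therefore
satisfies $|W|\le Cf^{-1/2}\Lambda$ and
\[
\dv W=\langle V,\nabla\Lambda\rangle-(\dv\mathcal B)(V)+O(f^{-1/2}\Lambda).
\]
Substituting in \eqref{Lam} proves \eqref{key}.
\end{proof}

The last term of \eqref{key} is controlled by the next lemma. It is important
that the same radius $r$ appears on both sides. We use the cutoff
$\chi_r=(1-|y|^2/r^2)_+$, whose Euclidean Laplacian satisfies
\begin{equation}\label{cut}
\Delta_y\chi_r^4=16r^{-2}\chi_r^2(3-4\chi_r)\ge16r^{-2}(\chi_r^2-2\chi_r^4).
\end{equation}
Replacing the model metric by \eqref{chart} changes this by $o(1)\chi_r^2$.

\begin{lemma}\label{grad}
In the chart at time $s$, for all $\sigma\in[0,T]$ and $16\le r\le128$,
\[
\sup_{U_r}|\nabla R|^2\le C\Big(\int_{U_{16}}D+e^s\int_{U_r}\Lambda\Big).
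\]
\end{lemma}
\begin{proof}[Proof of Lemma \ref{grad}]
Let $u=1-R$. Call a curve horizontal if it is tangent to $E$. The distribution
$E$ is $o(1)$-close to the $\RR^2$ directions. So every segment in the
$y$-disc has a horizontal lift, along which the $\Sp^2$ coordinate moves by
$o(1)$ times the length of the segment.

Write the graph of Lemma \ref{spheres}(c) as $y=\tilde\eta(\omega)$. Both
$\tilde\eta$ and its Lipschitz constant are $o(1)$. Starting at any point of
$U_r$, lift the segment to $y=0$, arriving at $(0,\omega_1)$. Then lift the
segment to $\tilde\eta(\omega_1)$, arriving at
$(\tilde\eta(\omega_1),\omega_2)$. Next lift the segment to
$\tilde\eta(\omega_2)$, and continue in this way. The lengths decrease
geometrically. So every point of $U_r$ is joined to the graph by a horizontal
curve in $U_r$ of length at most $C$.

The graph lies in $U_1$, and $u\ge0$ on it. By \eqref{id1},
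$|P\nabla u|=2|\mathcal B\nabla f|\le2\Lambda\sqrt f$. Therefore, on $U_r$,
\begin{equation}\label{osc}
u\ge-\kappa,\qquad|u|\le\sup_{U_1}|u|+\kappa,\qquad
\text{where }\kappa=Ce^{s/2}\sup_{U_r}\Lambda.
\end{equation}

Since $\langle\nabla f,\nabla R\rangle\ge0$ and
$2|Ric|^2\le2\Lambda^2+(R-\Lambda)^2+D\le R^2+D$, we have
\[
\Delta u=2|Ric|^2-R-\langle\nabla f,\nabla R\rangle\le-Ru+D.
\]
Thus $w=u+\kappa\ge0$ satisfies $\Delta w+Rw\le D+2\kappa$. By \eqref{cut},
the function $\psi=\chi_{16}^4$ satisfies $\Delta\psi+R\psi\ge\frac12\psi$ for
large $s$. Testing against $\psi$ gives
\[
\int_{U_1}|u|\le C(D_0+\kappa),\qquad D_0:=\int_{U_{16}}D.
\]
The first inequality of \eqref{GN}, together with \eqref{osc} and $|u|\le1$,
now gives
\[
\sup_{U_r}|u|\le C\min\{1,D_0+\kappa\}^{9/10}.
\]
Since $2(9/10)^2>3/2$, the second inequality of \eqref{GN} gives
\[
\sup_{U_r}|\nabla u|^2\le C\min\{1,D_0+\kappa\}^{3/2}\le C(D_0+\kappa^{3/2}).
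\]
Finally, \eqref{GN} applied to $\Lambda$ gives
$\kappa^{3/2}\le Ce^{3s/4}\int_{U_r}\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $m(s)=\int_{B(\gamma(s),64)}\Lambda$. In the chart at time $s$, put
\[
r(\sigma)=32(1+3e^{-\sigma/4}),\qquad \chi=\chi_{r(\sigma)},\qquad
\zeta=e^{-|y|^2/4}\chi^4.
\]

\smallskip
\textbf{Claim 1}: For $s$ large, depending on $T$, and $\sigma\in[0,T]$,
\begin{equation}\label{ode}
\frac d{d\sigma}\int\Lambda\zeta\ge-\frac1{16}\int\Lambda\zeta.
\end{equation}

The derivative $\partial_\sigma$ at fixed $x$ equals
$\partial_\sigma|_y+\frac12y\cdot\nabla_y$. Since $r'/r\ge-\frac14$, we have
$(\partial_\sigma|_y-\frac12y\cdot\nabla_y)\chi\ge0$ where $\chi>0$. By
\eqref{cut},
\begin{align*}
(\partial_\sigma+\Delta_y+1)\zeta
&=e^{-|y|^2/4}\big(\partial_\sigma|_y-\tfrac12y\cdot\nabla_y+\Delta_y\big)\chi^4\\
&\ge16r^{-2}e^{-|y|^2/4}\chi^2-\tfrac1{32}\zeta.
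\end{align*}
The positive term absorbs every error of size $o(1)\chi^2$. Hence, for the
actual metric and large $s$,
\[
(\partial_\sigma+\Delta+2-R)\zeta-o(1)(\zeta+|\nabla\zeta|)\ge-\tfrac1{32}\zeta.
\]
Now $\partial_\sigma\Lambda=\Delta\Lambda-\Delta_f\Lambda$. Using
\eqref{flow} and \eqref{key} and integrating by parts, we find
\[
\frac d{d\sigma}\int\Lambda\zeta\ge-\frac1{32}\int\Lambda\zeta+\int D\zeta
-o(1)e^{-s}\int|\nabla R|^2\zeta.
\]
The function $\zeta$ is nonincreasing in $|y|$ and is bounded below on
$U_{16}$. Apply Lemma \ref{grad} at each point with radius $\max\{|y|,16\}$.
This gives the pointwise bound
\[
|\nabla R|^2\zeta\le C\Big(\int D\zeta+e^s\int\Lambda\zeta\Big).
\]
Claim 1 follows.

\smallskip
\textbf{Claim 2}: $m(s)=0$ for all large $s$.

At $\sigma=0$, the image of $U_{100}$ contains $B(\gamma(s),64)$. On $U_{100}$
we have $\zeta\ge c_0$, where $c_0>0$ is an absolute constant. So
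$\int\Lambda\zeta\ge c_0m(s)$ at $\sigma=0$.

At $\sigma=T$ we have $r(T)\le40$. The support of $\zeta$ therefore maps into
$B(\gamma(s+T),64)$, and the map is at most two-to-one. By \eqref{ode},
$m(s+T)\ge\frac12c_0e^{-T/16}m(s)$. We now fix $T$ so large that
\begin{equation}\label{lower}
m(s+T)\ge e^{-T/4}m(s)\qquad\text{for all large }s.
\end{equation}

On the other hand, by \eqref{crude}, the function
$w=e^\sigma(\Lambda+Ce^{-s/2})$ satisfies $\partial_\sigma w\ge\Delta w$ for a
suitable $C$. Apply \eqref{WH} with $\Omega'=\{|x|\le150\}\times\Sp^2$. This
set contains the support of $\zeta$, and its image at time $\sigma$ contains
$B(\gamma(s+\sigma),20)$. By \eqref{ode} and Proposition \ref{upper} applied
at $s+3$,
\[
m(s)\le C\int_1^2\!\!\int\Lambda\zeta\le C\inf_{\Omega'\times[3,4]}w
\le Ce^{-s/2}.
\]
If $m(s)>0$ for some sufficiently large $s$, this contradicts the iterates of
\eqref{lower}. Claim 2 is proved.

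\smallskip
Take $s$ large and $\sigma=0$. Then $\Lambda$, and hence $W$, vanishes near
$U_{16}$. By \eqref{key} and Lemma \ref{grad},
\[
\int_{U_{16}}(G+D)\le o(1)\int_{U_{16}}|\nabla R|^2\le o(1)\int_{U_{16}}D.
\]
So $G=D=0$ on $U_{16}$, and Lemma \ref{grad} gives $\nabla R=0$ there. Thus
$P$ and $Ric=\frac R2(\mathrm{Id}-P)$ are parallel on an open set. By
analyticity, $\nabla Ric=0$ on $M$. The Ricci eigenvalues are therefore
constant, and they equal their limits $0,0,\frac12,\frac12$ along $\gamma$. By
de Rham's theorem, the universal cover is $\RR^2\times\Sp^2$. The covering is
finite because $\pi_1(M)$ is finite.
\end{proof}

\section{Classification when the limit is $\RR\times\Sp^3$}\label{three}

In this section $Ric\ge0$ on all of $M$. We first prove the structure theorem.

\begin{proof}[Proof of Theorem \ref{thmB}]
We may assume that $M$ is nonflat. For regular values $t$, the divergence
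theorem gives
\[
\int_{\{f\le t\}}(2-R)=\int_{\{f=t\}}|\nabla f|\ge0.
\]
A complete noncompact manifold with $Ric\ge0$ has infinite volume, so
$\rho=\liminf_{x\to\infty}R\le2$. By Lemma \ref{curve} and Theorem \ref{thmA},
it remains to treat $\rho=\frac32$. Let $\gamma$ be the curve from Lemma
\ref{curve}. Every limit along $\gamma$ is then a cylinder
$\RR\times\Sp^3/\Gamma$.

On balls of fixed radius about $\gamma(s)$, we have
$Ric(\nabla f)=\frac12\nabla R\to0$ and $|\nabla f|\to\infty$. So
$\nabla f/|\nabla f|$ converges to the axial direction. For $s\ge s_0$, the
component $\Sigma_s$ of the level set of $f$ through $\gamma(s)$ is therefore
a regular compact graph over $\Sp^3/\Gamma$, of diameter at most $10$.

The flow of $\nabla f/|\nabla f|^2$ carries these hypersurfaces to one
another. Hence $\mathcal E=\bigcup_{s\ge s_0}\Sigma_s$ is an end of $M$ with
boundary $\Sigma=\Sigma_{s_0}$. It is invariant under $\phi_s$ for $s\ge0$,
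and each of its points lies within distance $10$ of $\gamma$. Consequently the
curvature is bounded on $\mathcal E$, and $R\to\frac32$ uniformly there. By
monotonicity, $R\le\frac32$ on $\mathcal E$.

If $M$ has another end, the Cheeger-Gromoll splitting theorem gives
$M=\RR\times\Sp^3/\Gamma$. So assume that $\Omega=M\setminus\mathcal E$ is
precompact. Then the curvature of $M$ is bounded, and every sequence going to
infinity subconverges to a round cylinder. By \cite{MW19}, the end is smoothly
asymptotic to one such cylinder.

If $R\equiv\frac32$ on $\Sigma$, then $R\equiv\frac32$ on $\mathcal E$ by
monotonicity, and hence on $M$ by analyticity. In that case (i) holds by
\cite{FG}. Otherwise, analyticity gives $R<\frac32$ almost everywhere on the
connected hypersurface $\Sigma$.

Under the flow $\phi_s$, the area element of a hypersurface with unit normal
$n$ has logarithmic derivative
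\[
\Delta f-\Hess f(n,n)=\tfrac32-R+Ric(n,n)\ge\tfrac32-R.
\]
Since $R(\phi_{-s}(x))\le R(x)$ for $s\ge0$, dominated convergence gives
\[
\mathrm{Area}(\phi_{-s}\Sigma)\le\int_\Sigma e^{-s(\frac32-R)}\to0
\qquad\text{as }s\to\infty.
\]
The domain $\phi_{-s}\Omega$ is contained in $\Omega$ and has boundary
$\phi_{-s}\Sigma$. By the isoperimetric inequality for subdomains of the fixed
precompact domain $\Omega$, its volume tends to zero. Thus almost every point
of $M$ eventually flows into $\mathcal E$. By monotonicity and continuity,
$R\le\frac32$ on $M$. Since $R$ is analytic and not identically $\frac32$, it
is less than $\frac32$ almost everywhere. This is (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) is immediate from Theorem \ref{thmB}. For (b), the three simply
connected models $\RR^4$, $\RR^2\times\Sp^2$ and $\RR\times\Sp^3$ have
$\chi=1$, $2$ and $0$. In case (ii), $M$ is the interior of a compact simply
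connected manifold with connected boundary. Then $b_1=b_3=b_4=0$ by duality,
so $\chi(M)\ge1$.
\end{proof}

We finish with the pinching theorem. In case (a) we use the combination
$\lambda_1-\frac12R$, which appears in \cite[Lemma 3.1]{WW}.

\begin{proof}[Proof of Theorem \ref{thmC}]
Both (a) and (b) fail on $\RR^2\times\Sp^2$. So it suffices to exclude case
(ii) of Theorem \ref{thmB}. Suppose that (ii) holds. Put $u=\frac32-R\ge0$ and
$\varepsilon_i=\lambda_i-\frac12$ for $i=2,3,4$. At infinity, $u$, $\lambda_1$
and the $\varepsilon_i$ tend to zero. In particular $\lambda_1$ is simple and
smooth there. We have $\sum\varepsilon_i=-u-\lambda_1$, and \eqref{id2}
becomes
\begin{equation}\label{ueq}
\Delta_fu=-u-2\lambda_1+2\lambda_1^2+2\sum\varepsilon_i^2.
\end{equation}
We use an elementary consequence of convexity. If $t\ge0$ and three numbers
$z_i\ge-t$ have sum $b$, then
\begin{equation}\label{three-num}
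\sum z_i^2\le2t^2+(2t+b)^2.
\end{equation}

In case (b), we have $\varepsilon_i\ge-\frac14\sqrt u-\frac13u-\lambda_1$. By
\eqref{three-num}, $\sum\varepsilon_i^2\le\frac38u+o(1)(u+\lambda_1)$. So
$w=u$ satisfies $\Delta_fw\le0$ near infinity.

In case (a), put $\delta_i=\frac14-K_{jk}$, where $\{i,j,k\}=\{2,3,4\}$, and
let $w=\lambda_1+\frac12u$. Then $\sum\delta_i=w$ and
$K_{1i}=\varepsilon_i+w-\delta_i$. By \eqref{id2},
\[
\Delta_f\lambda_1\le\lambda_1-2\sum K_{1i}\lambda_i
=-2\sum\varepsilon_i(\varepsilon_i+w-\delta_i).
\]
Adding half of \eqref{ueq} gives
\[
\Delta_fw\le-w+Cw^2-\sum\varepsilon_i^2+2\sum\varepsilon_i\delta_i
\le-w+Cw^2+\sum\delta_i^2.
\]
Since $\delta_i\ge-\frac14\sqrt u$, \eqref{three-num} gives
$\sum\delta_i^2\le(\frac34+o(1))w$. Again $\Delta_fw\le0$ near infinity.

In both cases, choose $b>2$ so large that $\Delta_fw\le0$ on a neighborhood of
$\{f\ge b\}$ and this set is connected. The function $w$ is nonnegative, and
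it is positive almost everywhere by (ii). The strong maximum principle gives
$w>0$ on $\{f\ge b\}$.

For $\epsilon>0$, the function $w+\epsilon f$ is proper and satisfies
$\Delta_f(w+\epsilon f)\le\epsilon(2-f)<0$ on $\{f\ge b\}$. Its minimum is
therefore attained on $\{f=b\}$. Letting $\epsilon\to0$ gives
$w\ge\min_{\{f=b\}}w>0$ on $\{f\ge b\}$. This contradicts the fact that
$w\to0$ at infinity.
\end{proof}

\end{document}
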